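\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\MA}{\operatorname{MA}_\xi}
\newcommand{\Fut}{\operatorname{Fut}_\xi}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Sharp stability for K\"ahler--Ricci shrinkers]
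{A sharp stability inequality, quantitative uniqueness, and uniform
K-stability for K\"ahler--Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any smooth noncompact K\"ahler--Ricci shrinker, the Ding functional
controls the distance to the automorphism orbit of the shrinker. The control
is linear far from the orbit and quadratic near it, where the optimal
constant is a spectral gap. No curvature bound is assumed. We deduce a linear
error estimate for approximate shrinkers and the reduced uniform K-stability
of the underlying polarized Fano fibration.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X^n,\omega,J,f)$ be a complete noncompact shrinking gradient
K\"ahler--Ricci soliton, or \emph{shrinker}. Our conventions are those of
Esparza--Zhang \cite{EZ}:
\[
 \Ric(\omega)+\ddb f=\omega,\qquad
 \Delta_f=\Delta_\omega-\tfrac12\nabla f,\qquad
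 \Delta_ff=-f,\qquad \xi=J\nabla f .
\]
Metrics on $-K_X$ are written additively. The metric $\phi$ is the one for
which $\mu=e^{-\phi}$ is the probability measure proportional to
$e^{-f}\omega^n$.

Fix a compact torus $\T$ of holomorphic isometries with $\xi\in\Lie\T$, for
instance the closure of the flow of $\xi$. Let $K$ be the identity component
of the group of holomorphic isometries commuting with $\T$, and let $G$ be its
complexification, which acts on $X$. Let $\lambda$ be the smallest eigenvalue
greater than $1$ of $-\Delta_f$ on $\T$-invariant functions in $L^2(\mu)$, and
put $a=(\lambda-1)^{-1}$.

We denote by $\bH$ the space of locally bounded $\T$-invariant psh metrics of
quadratic growth introduced in \cite{EZ}, and by $\cH$ the subspace of smooth
metrics with K\"ahler curvature form. The weighted Monge--Amp\`ere measure
$\MA(\psi)$ is scaled to have mass one, and $E$ is its primitive with
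$E(\phi)=0$. The Ding functional and the canonical measure are
\[
 \cD(\psi)=-\log\int_Xe^{-\psi}-E(\psi),\qquad
 \mu_\psi=e^{-\psi}\Big/\int_Xe^{-\psi}.
\]
Let $P(\psi_0,\psi_1)$ be the largest psh metric below $\psi_0$ and $\psi_1$,
and set
\begin{align*}
 d_1(\psi_0,\psi_1)&=E(\psi_0)+E(\psi_1)-2E(P(\psi_0,\psi_1)),\\
 Q(\psi_0,\psi_1)&=\frac1{2a}\int_{-a}^a\bigl(d_1(\psi_0,\psi_1+s)-|s|\bigr)\,ds .
\end{align*}
The first is the weighted form of Darvas's distance \cite{Dar}. If $v$ is the
initial velocity of the geodesic from $\phi$ to $\psi\in\cH$, then by
Lemma~\ref{lem:velocity}
\[
 d_1(\phi,\psi)=\int|v|\,d\mu,\qquad Q(\phi,\psi)=\int\chi(v)\,d\mu,\qquad
 \chi(x)=\begin{cases}\frac{\lambda-1}2x^2,&|x|\le a,\\[2pt]
 |x|-\frac a2,&|x|\ge a.\end{cases}
\]
Finally, put $d_G(\psi)=\inf_{g\in G}d_1(\phi,g^*\psi)$ and
$Q_G(\psi)=\inf_{g\in G}Q(\phi,g^*\psi)$.

\subsection{Main results}

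\begin{theorem}[Sharp stability]\label{thm:main}
There is $\delta>0$ such that
\begin{equation}\label{eq:main}
 \cD(\psi)\ge\delta\,Q_G(\psi)\qquad\text{for all }\psi\in\bH
 \text{ with }E(\psi)=0 .
\end{equation}
Near the orbit the best constant is one: among such $\psi$,
\begin{equation}\label{eq:sharp}
 \liminf_{Q_G(\psi)\to0^+}\frac{\cD(\psi)}{Q_G(\psi)}=1 .
\end{equation}
Moreover, for some $c>0$ and all such $\psi$,
\begin{equation}\label{eq:cons}
 \cD(\psi)\ge c\min\{d_G(\psi),d_G(\psi)^2\},\qquad
 \cD(\psi)\ge c\inf_{g\in G}\|g^*\mu_\psi-\mu\|_{L^1}^2 .
\end{equation}
\end{theorem}

For $\psi\in\cH$, let $\omega_\psi=\ddb\psi$, let $h^\psi$ be the canonical
Hamiltonian of $\xi$, and define $F_\psi$ by $\mu_\psi=e^{F_\psi}\MA(\psi)$.
This function is the error in the shrinker equation:
\[
 \Ric(\omega_\psi)+\ddb h^\psi-\omega_\psi=\ddb F_\psi .
\]

\begin{theorem}[Quantitative uniqueness]\label{thm:unique}
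There are $\eps_0,C>0$ with the following property. If $\psi\in\cH$,
$E(\psi)=0$ and $\sup|F_\psi|\le\eps_0$, then
\[
 \inf_{g\in G}\Bigl(d_1(\phi,g^*\psi)+\|g^*\mu_\psi-\mu\|_{L^1}\Bigr)
 \le C\,\|F_\psi\|_{L^2(\MA(\psi))}.
\]
If $F_\psi=0$, then $g^*\psi=\phi$ for some $g\in G$.
\end{theorem}

No closeness of $\psi$ to the orbit is assumed here, and the constants do not
depend on the growth rate of $\psi$.

By Sun--Zhang \cite{SZ}, $X$ is a polarized Fano fibration. Let $\W$ be its
weighted volume. For a $\T$-equivariant special test configuration $\cX$ with
generator $\eta$, the number $\Fut(\eta)/\W$ is the weighted mean of the
normalized $\eta$-weights on the anticanonical ring of $\cX_0$. The reduced
$J$-norm (compare \cite{His,HL}) is
\[
 \|\cX\|_\T=\frac{\Fut(\eta)}{\W}-\inf\Bigl\{\frac km\ \Big|\
 k\text{ is an $\eta$-weight of }H^0(\cX_0,-mK_{\cX_0})^\T,\ m>0\Bigr\}.
\]

\begin{theorem}[Uniform K-stability]\label{thm:uniform}
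Suppose that $\T$ is a maximal torus of the group of holomorphic isometries
commuting with $\xi$. There is $c>0$ such that
\[
 \Fut(\eta)\ge c\,\|\cX\|_\T
\]
for every $\T$-equivariant special test configuration.
\end{theorem}

Esparza--Zhang \cite{EZ} proved a Matsushima theorem, uniqueness and
K-polystability for all noncompact shrinkers, removing curvature hypotheses
from \cite{CDS,Esp,CE}. The Matsushima theorem and the uniqueness of $\xi$ were
also obtained by Conlon--Deruelle \cite{CD}. The variational content of
\cite{EZ} is that $\cD\ge0$, and that geodesics on which $\cD$ vanishes are
induced by automorphisms. Theorem~\ref{thm:main} replaces this by an estimate.
For the smallest $\T$, the case $F_\psi=0$ of Theorem~\ref{thm:unique} is their
uniqueness theorem for a fixed soliton field. Applied to pull-backs of $\phi$,
it also returns the Matsushima theorem. Theorem~\ref{thm:uniform} makes the
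positivity of the Futaki invariant uniform.

On compact manifolds, properness of the Ding functional goes back to Tian
\cite{Tia} and Phong--Song--Sturm--Weinkove \cite{PSSW}. It was extended to
solitons and to nontrivial automorphism groups in \cite{CTZ,DR17}. For uniform
stability of compact solitons, see \cite{HL,BLXZ}. On resolutions of K\"ahler
cones, Cifarelli--Conlon--Deruelle \cite{CCD} recently showed, under a
reductivity assumption, that properness implies the existence of a shrinker,
and they expect a converse. Theorem~\ref{thm:main} gives a converse on every
shrinker, with properness measured by $d_1$. Their notion uses the functional
$I-J$ instead. Proposition~\ref{prop:example} shows that on the whole space
$\cH$ the Ding functional does not control $I-J$, even for the Gaussian
shrinker. The constant $\delta$ in \eqref{eq:main} comes from a compactness
argument, and we do not estimate it.

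The plan of the proof is that of Bianchi--Egnell \cite{BE}: we expand $\cD$ to
second order at the orbit and use the spectral gap. Geodesic convexity
\cite{Ber,EZ} then spreads the estimate to all of $\bH$, as in \cite{DR17}. The
difficulty is that the expansion is needed for metrics which are close to
$\phi$ only in $d_1$, on a manifold whose geometry at infinity is not
controlled. On compact sets we use a Caccioppoli inequality for subgeodesics.
On the end we work on one flow line of $\nabla f$ at a time. There $\mu$ is an
exponential measure and $v$ lies below an infimal convolution of $\psi-\phi$,
so an argument in the spirit of Maurey \cite{Mau} applies. The only curvature
information used in these estimates is the nonnegativity of the scalar
curvature. The equality case of Berndtsson's theorem is not used.

\subsection{Organization}
Section~\ref{sec:metric} recalls the pluripotential theory of \cite{EZ} and
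develops the distance $d_1$. Sections~\ref{sec:local} and~\ref{sec:end} contain
the estimates on compact sets and on the end. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:stability}, and Theorems~\ref{thm:unique}
and~\ref{thm:uniform} in Section~\ref{sec:appl}.

\section{The $L^1$ geometry of the quadratic growth class}\label{sec:metric}

\subsection{Set-up}
Let $\gamma_s$ be the flow of $\frac12\nabla f$, lifted canonically to $-K_X$.
We write $x_\pm=\max\{\pm x,0\}$. A locally bounded $\T$-invariant psh metric
$\psi$ belongs to $\bH$ if, for some $c,C>0$,
\[
 ce^s-c^{-1}\le\gamma_s^*\psi-\psi\le Ce^s\qquad(s\ge1)
\]
on a fixed compact cross-section of the flow on the end. The function
$s\mapsto\gamma_s^*\psi(x)$ is convex, and for smooth $\psi$ its derivative at
$0$ is $h^\psi(x)$. We use the following known facts.

\begin{enumerate}[(F1),leftmargin=*]
\item The function $f$ is proper and bounded below, its critical set is compact,
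and $\frac12(\nabla f)f=|\partial f|^2\le f+n$. Moreover $\phi\in\cH$,
$h^\phi=f$ and $\MA(\phi)=\mu$. See \cite{SZ} and \cite[\S2, \S5.2]{EZ}.

\item The space $\bH$ is convex, closed under maxima, and contains each
invariant psh metric lying between two of its members. Any two members have a
common minorant in $\bH$ and differ by $O(f+n+1)$. Each member is a decreasing
limit of elements of $\cH$. See \cite[\S5.2, Appendix~A]{EZ}.

\item On $\cH$ one has $\MA(\psi)=c_0e^{-h^\psi}\omega_\psi^n$ for a fixed
$c_0>0$. On $\bH$, both $\MA$ and $E$ are continuous along monotone sequences,
all powers of $f$ are integrable for $\MA(\psi)$ and $e^{-\psi}$, and
\begin{equation}\label{eq:concave}
 E(\psi')-E(\psi)=\int_0^1\!\!\int(\psi'-\psi)\MA(\psi+s(\psi'-\psi))\,ds
 \le\int(\psi'-\psi)\MA(\psi).
\end{equation}
See \cite[\S5.2, \S5.4]{EZ}.

\item Let $\psi_0,\psi_1\in\cH$. Among locally bounded psh metrics on
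$\{0<\operatorname{Re}\tau<1\}\times X$ which depend on $\tau$ only through
$t=\operatorname{Re}\tau$ and have boundary values at most $\psi_0,\psi_1$,
there is a largest one, the geodesic $\Phi_t$. It attains the boundary values,
its slices lie in $\bH$ with uniform constants, and
$|\Phi_t-\Phi_{t'}|\le C(f+n+1)|t-t'|$. The function
$t\mapsto-\log\int e^{-\Phi_t}$ is convex and continuous. One has
$\cD\ge\cD(\phi)=0$ on $\bH$. See \cite[\S5.3, \S5.5, \S7.2]{EZ}.

\item On $\T$-invariant functions, $-\Delta_f$ has discrete spectrum \cite{CZ}.
By the Bochner formula its first positive eigenvalue is $1$, and
$w\mapsto J\nabla w$ is an isomorphism from the real eigenspace $\cV$ of this
eigenvalue onto $\Lie K$. See \cite[\S4]{EZ}.
\end{enumerate}
We also use Kiselman's minimum principle \cite{Kis}: if a psh function on a
pseudoconvex tube with connected fibres is independent of the imaginary part of
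a variable, then its infimum over that variable is psh.

\subsection{Envelopes and distance}
The arguments of this subsection adapt those of \cite{Dar,DR16}.

\begin{lemma}\label{lem:contact}
Let $\psi_0\in\cH$, $\psi_1\in\bH$ and $P=P(\psi_0,\psi_1)$. Then $\MA(P)$ is
carried by $\{P=\psi_0\}\cup\{P=\psi_1\}$, and it equals $\MA(\psi_0)$ on
$\{P=\psi_0\}$.
\end{lemma}

\begin{proof}
By (F2), $P\in\bH$. For $\psi\in\cH$ and $s>0$, convexity along the flow gives
\[
 c_0e^{-(\gamma_s^*\psi-\psi)/s}(\ddb\psi)^n\le\MA(\psi)\le
 c_0e^{-(\psi-\gamma_{-s}^*\psi)/s}(\ddb\psi)^n .
\]
These inequalities pass to decreasing limits by Bedford--Taylor theory
\cite{GZ}. Letting $s\to0$, we find that $\MA(P)$ lies between the two measures
$c_0e^{-h_\pm}(\ddb P)^n$, where $h_\pm$ are the one-sided derivatives of $P$
along the flow. On $\{P=\psi_0\}$ a convex function touches a smooth one from
below, so $h_+=h_-=h^{\psi_0}$.

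It remains to quote two local facts about the unweighted measure. First,
$(\ddb P)^n$ is carried by $\{P=\min(\psi_0,\psi_1)\}$, by balayage \cite{GLZ}.
Second, if a bounded psh function lies below a smooth function, then their
Monge--Amp\`ere measures agree on the contact set \cite{DT}.
\end{proof}

\begin{lemma}\label{lem:triangle}
The function $d_1$ satisfies the triangle inequality on $\bH$.
\end{lemma}

\begin{proof}
We claim that for $\psi\le\psi'$ and any $\psi''$ in $\bH$,
\begin{equation}\label{eq:contract}
 E(P(\psi',\psi''))-E(P(\psi,\psi''))\le E(\psi')-E(\psi).
\end{equation}
By decreasing approximation we may take $\psi,\psi'\in\cH$; a regularized
maximum keeps the approximants ordered. Put $\psi_s=\psi+s(\psi'-\psi)$ and
$P_s=P(\psi_s,\psi'')$. For $s'>s$, the function $P_{s'}-P_s$ vanishes on
$\{P_s=\psi''\}$ and is at most $(s'-s)(\psi'-\psi)$ on $\{P_s=\psi_s\}$. Hence
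\eqref{eq:concave} and Lemma~\ref{lem:contact} give
\[
 E(P_{s'})-E(P_s)\le(s'-s)\int(\psi'-\psi)\MA(\psi_s).
\]
Summing over fine partitions of $[0,1]$ proves \eqref{eq:contract}.

Now let $e(\psi_0,\psi_1)=E(\psi_0)-E(P(\psi_0,\psi_1))$. Applying
\eqref{eq:contract} to $P(\psi_1,\psi_2)\le\psi_1$ and $\psi''=\psi_0$, we get
\[
 e(\psi_0,\psi_2)\le E(\psi_0)-E\bigl(P(\psi_0,P(\psi_1,\psi_2))\bigr)
 \le e(\psi_0,\psi_1)+e(\psi_1,\psi_2).
\]
Since $d_1(\psi_0,\psi_1)=e(\psi_0,\psi_1)+e(\psi_1,\psi_0)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:velocity}
Let $\Phi$ be the geodesic from $\psi_0\in\cH$ to $\psi_1\in\cH$, and let
$v=\partial_t^+\Phi|_{t=0}$. For $0<t\le1$ and $s\in\mathbb R$,
\[
 E(\Phi_t)-E(\psi_0)=t\int v\MA(\psi_0),\qquad
 d_1(\psi_0,\Phi_t+s)=\int|tv+s|\MA(\psi_0).
\]
Consequently $Q(\psi_0,\psi_1)=\int\chi(v)\MA(\psi_0)$, and
\[
 d_1(\psi_0,\Phi_t)=t\,d_1(\psi_0,\psi_1),\qquad
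 d_1(\Phi_t,\psi_1)=(1-t)\,d_1(\psi_0,\psi_1).
\]
\end{lemma}

\begin{proof}
Put $P_s=P(\psi_0,\Phi_t+s)$. Then
\begin{equation}\label{eq:kiselman}
 P_s=\inf_{0\le t'\le t}\bigl(\Phi_{t'}+st'/t\bigr).
\end{equation}
Indeed, the right side is psh by the minimum principle and lies below both
obstacles. Conversely, for $\eps>0$ the metric equal to
$\max\{\Phi_{t'},P_s-st'/t-\eps\}$ for $t'\le t$ and to $\Phi_{t'}$ for $t'\ge t$
is a competitor in (F4), so it equals $\Phi$.

By \eqref{eq:kiselman} and convexity in $t'$, we have
$\{P_s=\psi_0\}=\{tv+s\ge0\}$. For any $s'$, the function $P_{s'}-P_s$ is
nonpositive on this set and is at most $s'-s$ on $\{P_s=\Phi_t+s\}$. All our
measures have mass one, so \eqref{eq:concave} and Lemma~\ref{lem:contact} give
\[
 E(P_{s'})-E(P_s)\le(s'-s)\,\MA(\psi_0)\{tv+s<0\}.
\]
Thus $s\mapsto E(P_s)$ is concave, with derivative $\MA(\psi_0)\{tv+s<0\}$ almost
everywhere. Since $P_s\nearrow\psi_0$ as $s\to+\infty$,
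\[
 E(\psi_0)-E(P_s)=\int(tv+s)_-\MA(\psi_0).
\]
As $s\to-\infty$, \eqref{eq:kiselman} and the Lipschitz bound give
$P_s-s\nearrow\Phi_t$. This yields the formula for $E(\Phi_t)$, and then the one
for $d_1$. For the remaining statements, note that
$\frac1{2a}\int_{-a}^a(|x+s|-|s|)\,ds=\chi(x)$, and reverse the geodesic.
\end{proof}

If $\psi_k\searrow\psi$ in $\bH$, then $d_1(\psi_k,\psi)=E(\psi_k)-E(\psi)\to0$
and $\cD(\psi_k)\to\cD(\psi)$. Also, $Q$ is symmetric and is $1$-Lipschitz for
$d_1$ in each variable. Inequalities between these quantities therefore extend
from $\cH$ to $\bH$. In particular, Jensen's inequality gives
\begin{equation}\label{eq:Qd}
 \chi(d_1)\le Q\le d_1 .
\end{equation}

\subsection{The orbit of the shrinker}
For $w\in\cV$, the field $\frac12\nabla w$ commutes with $\gamma_s$. Every point
flows backward under $\gamma_s$ into a fixed compact set, so this field is
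complete. Let $g_w$ be its time-one map. By (F5) and the polar decomposition,
each element of $G$ acts as $g_w\circ k$ with $w\in\cV$ and $k\in K$. Taking the
divergence of $\frac12\nabla w$ with respect to $\mu$ gives
\begin{equation}\label{eq:orbit}
 \frac d{dt}\Big|_{t=0}g_{tw}^*\phi=-\Delta_fw=w .
\end{equation}

\begin{lemma}\label{lem:orbit}
Every automorphism $g$ commuting with $\T$ preserves $\bH$, $E$, $\cD$ and $d_1$.
For $w\in\cV$ one has $d_1(\phi,g_w^*\phi)=\int|w|\,d\mu$.
\end{lemma}

\begin{proof}
Since $g$ commutes with $\gamma_s$, it preserves quadratic growth and commutes
with $\MA$. By \eqref{eq:concave}, $E(g^*\psi)-E(\psi)$ is a constant $c_g$
independent of $\psi$. Then $\cD((g^k)^*\phi)=-kc_g$ is nonnegative for all
$k\in\mathbb Z$, so $c_g=0$. This proves the first claim.

Because $J\nabla w$ preserves $\phi$, the path $g_{tw}^*\phi$ is a competitor in
(F4). The geodesic from $\phi$ to $g_w^*\phi$ thus has initial velocity $v\ge w$.
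Both functions have mean zero, so $v=w$ almost everywhere.
\end{proof}

\section{Estimates on compact sets}\label{sec:local}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
If $\psi\in\bH$ and $E(\psi)=0$, then
\begin{equation}\label{eq:TV}
 \|\mu_\psi-\mu\|_{L^1}\le2\cD(\psi)+2\bigl(e^{d_1(\phi,\psi)}-1\bigr).
\end{equation}
If $E(\psi_j)=0$ and $d_1(\phi,\psi_j)+\cD(\psi_j)\to0$, then
$u_j=\psi_j-\phi\to0$ in $L^1_\loc$, and $(u_j)_+\to0$ locally uniformly.
\end{lemma}

\begin{proof}
Put $u=\psi-\phi$ and $P=P(\phi,\psi)$. Since $\cD(P)\ge0$,
\[
 1+\int(e^{-u}-1)_+\,d\mu\le\int e^{-P}\le e^{-E(P)}\le e^{d_1(\phi,\psi)} .
\]
Together with $\int e^{-u}d\mu=e^{-\cD(\psi)}$, this proves \eqref{eq:TV}. It also
shows that $u_j\to0$ in measure. By compactness of psh functions and Hartogs'
lemma, it is now enough to bound $u_j$ from above on compact sets.

Let $\Omega=\{f\le N\}$ with $N$ large, so that $\gamma_1\Omega$ is a
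neighbourhood of $\Omega$. For $b\ge1$ consider the psh metric
$P_b\psi_j=\inf_{s\ge0}(\gamma_{-s}^*\psi_j+bs)$. It satisfies
$P_b\psi_j\le\psi_j$ and $\gamma_1^*P_b\psi_j\le P_b\psi_j+b$. The function
$z=(P_b\psi_j-\phi-1)_+$ is $\omega$-psh and vanishes outside $\{u_j>1\}$. With
$S=\sup_\Omega z$, the sub-mean value inequality on small balls gives
\[
 S\le1+C\int_{\gamma_1\Omega}z\,d\mu\le1+C\,\mu\{u_j>1\}\,(S+b+C).
\]
Hence $S\le C+b/2$ for all large $j$, simultaneously for all $b\ge1$.

Take $x\in\gamma_{-1}\Omega$, and let $h$ be a subgradient of
$s\mapsto\gamma_s^*\psi_j(x)$ at $0$. If $h\le1$, then $\psi_j(x)=P_1\psi_j(x)$,
so $u_j(x)\le C$. If $h\ge1$, then $\gamma_1^*P_h\psi_j(x)\ge\psi_j(x)+h$, so
$u_j(x)+h\le C+h/2$. In both cases $u_j(x)\le C$. The sets $\gamma_{-1}\Omega$
exhaust $X$.
\end{proof}

\subsection{Subgeodesics}
A \emph{subgeodesic} on an open set $U\subset X$ will mean a family of functions
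$u_t$, $0\le t\le1$, such that $u_0=0$, the family is Lipschitz in $t$ locally
uniformly on $U$, and $\phi+u_{\operatorname{Re}\tau}$ is psh in $(\tau,x)$. Its
\emph{endpoint} is $u=u_1$ and its \emph{velocity} is
$v=\partial_t^+u_t|_{t=0}$. Convexity gives
\begin{equation}\label{eq:sandwich}
 tv\le u_t\le tu .
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $\Omega\Subset\Omega'\Subset U$ be open. Every subgeodesic with $u\le1$ on
$\Omega'$ satisfies
\[
 \int_\Omega|\partial e^u|^2\,d\mu\le
 C(\Omega,\Omega')\int_{\Omega'}(e^u-1-v)\,d\mu .
\]
\end{lemma}

\begin{proof}
The integrand on the right is nonnegative. We may therefore work in a coordinate
ball, with the Euclidean form $\beta$ and Lebesgue measure. Let $\zeta$ be a
cutoff and put $\kappa_t=\zeta^2(e^{u_t}-1)$. In $\ddb\kappa$, taken in
$(\tau,x)$, the cross terms are absorbed by
$\zeta^2e^{u_t}\sqrt{-1}\partial u_t\wedge\bar\partial u_t$, at the cost of
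$4e^{u_t}\sqrt{-1}\partial\zeta\wedge\bar\partial\zeta$. Since $u_t\le1$, we get
$\ddb\kappa\ge-C_1\beta$, with $C_1$ depending only on $\zeta$ and the chart.

If $\kappa$ is smooth, this implies
$\ddot\kappa\,(nC_1+\Delta_\beta\kappa)\ge|\partial\dot\kappa|^2$, the subsolution
form of Donaldson's equation \cite{Don}. Integration by parts then shows that
\[
 H(t)=\int\bigl(nC_1\kappa_t-\tfrac12|\partial\kappa_t|^2\bigr)
\]
is convex. In general, replace $\kappa$ by a mollification in $x$. A further
mollification in $t$ shows that $H$ is still convex. We have $H(0)=0$ and
$H'(0^+)=nC_1\int\zeta^2v$. The inequality $H(1)\ge H'(0^+)$ reads
\[
 \tfrac12\int|\partial\kappa_1|^2\le nC_1\int\zeta^2(e^u-1-v),
\]
and it survives the removal of the mollification.
\end{proof}

In the next two lemmas, $u_j$ and $v_j$ are the endpoints and velocities of a
sequence of subgeodesics on $U$, and $\eps_j\to0$.

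\begin{lemma}\label{lem:deviation}
Suppose that $\int_U\chi(v_j)\,d\mu=O(\eps_j^2)$. For every $\Omega\Subset U$ and
$b>0$,
\[
 \int_{\Omega\cap\{u_j\le-2b\}}e^{-u_j}\,d\mu=o(\eps_j^2).
\]
\end{lemma}

\begin{proof}
We drop the index $j$. By the minimum principle,
$u'_t=\inf_{0\le t'\le t}(u_{t'}+bt')$ is a subgeodesic. Its velocity is
$v'=-(v+b)_-$, and its endpoint satisfies $v'\le u'\le\min\{0,u+b\}$. Both
$e^{u'}-1-v'$ and $(e^{u'}-1)^2$ are at most $|v'|\le C_b\chi(v)$. By
Lemma~\ref{lem:cacc}, $e^{u'}-1$ is $O(\eps)$ in $W^{1,2}_\loc$. The Sobolev
inequality gives an exponent $q>2$ with
\[
 \mu\bigl(\Omega\cap\{u'\le-b\}\bigr)=O(\eps^q).
\]
The $\omega$-psh functions $u'$ tend to $0$ in $L^1_\loc$. By the semicontinuity
theorem of Demailly--Koll\'ar \cite{DK}, $e^{-u'}\to1$ in $L^p(\Omega)$ for every
finite $p$. On $\{u\le-2b\}$ we have $u'\le-b$ and $e^{-u}\le e^{b-u'}$. Now
apply H\"older's inequality with $q(1-1/p)>2$.
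\end{proof}

\begin{lemma}\label{lem:liminf}
Suppose that $u_j/\eps_j$ and $v_j/\eps_j$ both converge in $L^1_\loc$ to
$w\in W^{1,2}_\loc$. For every $0\le\zeta\in C_c^0(U)$,
\[
 \liminf_{j\to\infty}\ \eps_j^{-2}\int\zeta\,(u_j-v_j)\,d\mu
 \ge\frac12\int\zeta\,|\partial w|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
As $u_j\ge v_j$, we may take $\zeta$ smooth. Let $Z$ be a smooth $(1,0)$-field.
Evaluating the positive current $\ddb(\phi+u_t)$ on $2\partial_\tau+\eps Z$ gives
\[
 \ddot u_t+2\eps\operatorname{Re}(Z\dot u_t)
 +\eps^2\bigl(|Z|^2+(\partial\bar\partial u_t)(Z,\bar Z)\bigr)\ge0
\]
as distributions. Integrate against $(1-t)\zeta\,dt\,d\mu$. The first term
contributes $\int\zeta(u-v)\,d\mu$, and
$\int_0^1(1-t)\dot u_t\,dt=\int_0^1u_t\,dt$. By \eqref{eq:sandwich},
$u_t/\eps\to tw$ in $L^1_\loc$ uniformly in $t$. The lower limit is therefore at
least
\[
 \int\zeta\bigl(-\operatorname{Re}(Zw)-\tfrac12|Z|^2\bigr)\,d\mu .
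\]
Let $Z$ tend to $-\nabla^{1,0}w$ in $L^2_\loc$.
\end{proof}

\section{Estimates on the end}\label{sec:end}

Throughout this section, $\psi_j\in\cH$ and $\eps_j\to0$ satisfy
\begin{equation}\label{eq:standing}
 E(\psi_j)=0,\qquad Q(\phi,\psi_j)+\cD(\psi_j)=O(\eps_j^2).
\end{equation}
We mostly omit the index $j$. Let $\Phi_t=\phi+u_t$ be the geodesic from $\phi$ to
$\psi$, with endpoint $u$ and velocity $v$. By Lemma~\ref{lem:velocity},
$\int v\,d\mu=0$ and $\int\chi(v)\,d\mu=Q(\phi,\psi)$. By \eqref{eq:Qd} and
Lemma~\ref{lem:upper}, $u_+\to0$ locally uniformly.

\subsection{Coordinates along the flow}
For fixed $x$, the function $(t,s)\mapsto\gamma_s^*\Phi_t(x)$ is convex, because
it extends to a psh function independent of the imaginary parts. It is locally
Lipschitz, and it is smooth along $t=0$. Its subgradients at $(0,0)$ thus have
second component $f(x)$, and their largest first component is $v(x)$. Hence
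\begin{equation}\label{eq:support}
 \gamma_s^*\Phi_t\ge\phi+tv+sf\qquad(0\le t\le1,\ s\in\mathbb R).
\end{equation}

Fix $L\ge3$, large in terms of $a$, and then $N\ge\max\{4L^2,n\}$, large and above
all critical values of $f$. The flow lines through $\Sigma=\{f=N\}$ are disjoint
and cover $\{f\ge N\}$. On the line through $x\in\Sigma$, put
$\varphi(s)=(\gamma_s^*\phi-\phi)(x)$. Then $\mu=e^{-\varphi}\,ds\,d\sigma$ for a
measure $\sigma$ on $\Sigma$, and by (F1)
\[
 \varphi'=f,\qquad 0\le\varphi''\le f+n .
\]
On this line, \eqref{eq:support} with $t=1$ becomes
\begin{equation}\label{eq:bregman}
 v(s)\le u(s')+B(s,s'),\qquad
 B(s,s')=\int_s^{s'}\varphi''(r)(s'-r)\,dr .
\end{equation}
On $\{f\ge N\}$ we replace $s\ge0$ by the coordinate
\[
 y=-L-\log\Bigl(\int_s^\infty e^{-\varphi}\Big/\int_0^\infty e^{-\varphi}\Bigr)
 \in[-L,\infty).
\]
On each line, $\mu$ is now a multiple of $e^{-y}dy$. Convexity of $\varphi$ gives
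$dy/ds\ge f\ge N$, so $\varphi''\,ds\le2\,dy$ and $ds\le dy/N$. Therefore
\begin{equation}\label{eq:infconv}
 v(y)\le u(y')+\frac{(y-y')^2}N\qquad(y,y'\ge-L).
\end{equation}
Put $\theta=\min\{y_+,1\}$, extended by zero to $X$, and $A=\{-L\le y\le2\}$. The
set $A$ and the support of $1-\theta$ are compact. In this section $C$ depends
only on $a$, and $o(\cdot)$ refers to $j\to\infty$ with $L$ and $N$ fixed.

\subsection{The contribution of the end}

\begin{lemma}\label{lem:deep}
With $\varrho_N=\sqrt Ne^{-\sqrt N/8}$, one has
\[
 \int_{\{u\le-1\}}\theta e^{-u}\,d\mu\le C\varrho_N\,Q(\phi,\psi)+o(\eps^2).
\]
\end{lemma}

\begin{proof}
Define $\phi+u_t^\flat=\inf_{s\ge0}(\gamma_s^*\Phi_t-s)$ on $\{f>1\}$. This is psh
in $(\tau,x)$ by the minimum principle. Quadratic growth confines the infimum to
a locally bounded range of $s$, so it is locally Lipschitz in $t$. By
\eqref{eq:support}, $tv\le u^\flat_t\le u_t$. Thus $u_t^\flat$ is a subgeodesic
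with velocity $v$, and Lemma~\ref{lem:deviation} applies to it. Also by
\eqref{eq:support}, inequality \eqref{eq:bregman} holds on $\{f>1\}$ with
$u^\flat$ in place of $u$. Since $u^\flat\le u$, it suffices to prove the lemma
for $u^\flat$. Its advantage is that $\varphi+u^\flat$ has slope at least $1$ on
every line.

Fix $y_0\in[0,1]$ and a line. Let $s_1$ be the first point with $y\ge y_0$ and
$u^\flat\le-1$, if there is one. Then
\begin{equation}\label{eq:beyond}
 \int_{s_1}^\infty e^{-u^\flat-\varphi}\,ds\le e^{-u^\flat(s_1)-\varphi(s_1)} .
\end{equation}
Suppose first that $y(s_1)>y_0$, so that $u^\flat(s_1)=-1$. Put $f_1=f(s_1)\ge N$,
$\ell=\frac12f_1^{-1/2}$ and $I=[s_1-\ell,s_1]$. For $s\in I$ we have
$f_1/2\le f\le f_1$ and $B(s,s_1)\le f_1\ell^2=\frac14$. Hence $v\le-\frac34$ on
$I$, and
\[
 \int_Ie^{-\varphi}\,ds\ge\frac\ell2\,e^{f_1\ell/4}e^{-\varphi(s_1)}
 \ge\frac{e^{-\varphi(s_1)}}{4\varrho_N}.
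\]
So the right side of \eqref{eq:beyond} is at most
$C\varrho_N\int\chi(v)e^{-\varphi}ds$. Otherwise $y(s_1)=y_0$, and the right side
of \eqref{eq:beyond} is the value of
$e^{-u^\flat-\varphi}\mathbf 1_{\{u^\flat\le-1\}}$ at $y=y_0$.

Integrate over $\Sigma$ and over $y_0$, using
$\theta=\int_0^1\mathbf 1_{\{y\ge y_0\}}dy_0$. The first case contributes at most
$C\varrho_NQ(\phi,\psi)$. The second contributes at most
$C_{L,N}\int_{A\cap\{u^\flat\le-1\}}e^{-u^\flat}d\mu$, which is $o(\eps^2)$ by
Lemma~\ref{lem:deviation}.
\end{proof}

\begin{proposition}\label{prop:end}
For large $j$,
\[
 \int\theta\bigl(1-e^{-u}-v-\chi(v)\bigr)d\mu\ge-CL\int_A\chi(v)\,d\mu
 -\bigl(e^{-(L-2)a}+C\varrho_N\bigr)Q(\phi,\psi)-o(\eps^2).
\]
\end{proposition}

\begin{proof}
For a level $k>0$, put $h=Lk$ and $k^\pm=k\pm h^2/N$. Note that $L^2/N\le\frac14$.
The shift $y\mapsto y-h$ multiplies $\mu$ by $e^h$.

\emph{Positive parts.} For large $j$ we have $u\le1/L$ on $A$. Consider a point
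with $y>0$ and $v>k^+$. By \eqref{eq:infconv}, $u>k$ on $[y-h,y]\cap[-L,\infty)$.
If $k\le1/L$, then $h\le1$. If $k>1/L$, this interval misses $A$, so $y-h>2$. In
both cases $y-h\ge-L$ and $\theta(y)\le\theta(y-h)+h\mathbf 1_A(y)$. Hence
\[
 \int_{\{v>k^+\}}(\theta-h\mathbf 1_A)\,d\mu\le
 e^{-Lk}\int_{\{u>k\}}\theta\,d\mu .
\]
Integrate this against $(1+\chi'(k^+))\,dk^+$. We have
$\chi'(k^+)=\min\{k^+/a,1\}\le Ck$ and $dk^+/dk\le1+k/2$. For $L$ large,
$e^{-Lk}(1+Ck)(1+k/2)\le e^{-k}$. Since $h\le Lk^+$, and $v\le1$ on $A$, we obtain
\begin{equation}\label{eq:plus}
 \int\theta\bigl(v_++\chi(v_+)\bigr)d\mu\le\int\theta(1-e^{-u_+})\,d\mu
 +CL\int_A\chi(v)\,d\mu .
\end{equation}

\emph{Negative parts.} Let $0<k\le1$, so that $h\le L$ and
$\frac34k\le k^-\le k$. At a point with $y>0$ and $u<-k$, \eqref{eq:infconv} gives
$v(y-h)<-k^-$. Also $\theta(y)\le\theta(y-h)+h\mathbf 1_A(y-h)$. Hence
\[
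 \int_{\{u<-k\}}\theta\,d\mu\le
 e^{-Lk}\int_{\{v<-k^-\}}(\theta+h\mathbf 1_A)\,d\mu .
\]
Integrate over $0<k\le1$ against $e^k\,dk\le e^{2k}\,dk^-$. This gives
\[
 \int\theta\bigl(e^{\min\{u_-,1\}}-1\bigr)d\mu\le
 \int\theta\Bigl(\int_0^{v_-}e^{-(L-2)k}dk\Bigr)d\mu+CL\int_A\chi(v)\,d\mu .
\]
By concavity, $1-e^{-(L-2)k}\ge(1-e^{-(L-2)a})\chi'(k)$ for all $k\ge0$. Using
Lemma~\ref{lem:deep} on $\{u\le-1\}$, we conclude that
\begin{multline}\label{eq:minus}
 \int\theta(e^{u_-}-1)\,d\mu\le\int\theta\bigl(v_--\chi(v_-)\bigr)d\mu
 +CL\int_A\chi(v)\,d\mu\\
 +\bigl(e^{-(L-2)a}+C\varrho_N\bigr)Q(\phi,\psi)+o(\eps^2).
\end{multline}
Since $1-e^{-u}=(1-e^{-u_+})-(e^{u_-}-1)$, the sum of \eqref{eq:plus} and
\eqref{eq:minus} is the assertion.
\end{proof}

\section{The stability inequality}\label{sec:stability}

\subsection{Second-order expansion of the Ding functional}

\begin{proposition}\label{prop:expansion}
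Assume \eqref{eq:standing}, and suppose that $Q(\phi,\psi_j)/\eps_j^2\to q$. Along
a subsequence, $(\psi_j-\phi)/\eps_j$ converges in $L^2_\loc$ to a $\T$-invariant
function $w\in W^{1,2}(\mu)$ of mean zero, and
\[
 q\ge\frac{\lambda-1}2\int w^2\,d\mu,\qquad
 \liminf_{j\to\infty}\frac{\cD(\psi_j)}{\eps_j^2}\ge
 q+\frac12\int\bigl(|\partial w|^2-\lambda w^2\bigr)d\mu .
\]
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:end}. From $-\log x\ge1-x$ and
$\int v\,d\mu=0$ we get
\begin{equation}\label{eq:start}
 \cD(\psi)-Q(\phi,\psi)\ge\int\bigl(1-e^{-u}-v-\chi(v)\bigr)d\mu .
\end{equation}

\textit{Step 1: Local bounds.} By \eqref{eq:start} and
Proposition~\ref{prop:end},
\[
 \int(1-\theta)(u-v)\,d\mu\le\int(1-\theta)(e^{-u}-1+u)\,d\mu+O(\eps^2).
\]
We have $u_-\le v_-$ and $u_+^2\le v_+^2+2u_+(u-v)$. So wherever $u\le1$,
\[
 u^2+(e^{-u}-1+u)\le
 C\bigl(\chi(v)+u_+(u-v)+e^{-u}\mathbf 1_{\{u\le-1\}}\bigr).
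\]
The second term on the right can be absorbed, since $u_+\to0$ locally uniformly.
The third is controlled by Lemma~\ref{lem:deviation}. As $N$ is arbitrary, on
every compact set $\Omega$
\begin{equation}\label{eq:localbound}
 \int_\Omega\bigl((u-v)+u^2\bigr)d\mu=O(\eps^2).
\end{equation}

\textit{Step 2: Convergence.} Where $u\le1$ we have $e^u-1-v\le(u-v)+u^2$. By
\eqref{eq:localbound} and Lemma~\ref{lem:cacc}, $(e^u-1)/\eps$ is bounded in
$W^{1,2}_\loc$. A subsequence converges in $L^2_\loc$ to some
$w\in W^{1,2}_\loc$. For each $b>0$, on a compact set we eventually have
$u\le b$, while $\{u\le-b\}$ contributes only $o(\eps^2)$ by
Lemma~\ref{lem:deviation}. Taylor's formula on $\{|u|\le b\}$ therefore gives
\begin{equation}\label{eq:conv}
 \fr{u}{\eps}\to w\ \text{ in }L^2_\loc,\qquad
 \frac{e^{-u}-1+u}{\eps^2}\to\frac{w^2}2\ \text{ in }L^1_\loc .
\end{equation}
By \eqref{eq:localbound}, $v/\eps\to w$ in $L^1_\loc$. Fatou's lemma gives
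$\frac1{2a}\int w^2d\mu\le q$. By the Cauchy--Schwarz inequality,
\[
 \int_{X\setminus\Omega}|v|\,d\mu\le
 \bigl(2a\,\mu(X\setminus\Omega)\,Q(\phi,\psi)\bigr)^{1/2}+2Q(\phi,\psi).
\]
Thus $v/\eps\to w$ in $L^1(\mu)$, and $w$ has mean zero. Passing to a further
subsequence, we may assume that $\eps^{-2}\chi(v)\mu$ converges vaguely to a
finite measure $\nu$ on $X$.

\textit{Step 3: The lower bound.} Fix $0<b<a$. The subgeodesic $\max\{u_t,-bt\}$
has endpoint $u^b=\max\{u,-b\}$ and velocity $v^b=\max\{v,-b\}$. We have
\[
 \chi(v)\le\frac{(v^b)^2}{2a}+(v+b)_-,\qquad
 (v^b)^2\le(u^b)^2+2b(u^b-v^b).
\]
Since $u-v=u^b-v^b+(v+b)_--(u+b)_-$, it follows that
\[
 u-v-\chi(v)\ge\Bigl(1-\frac ba\Bigr)(u^b-v^b)-\frac{u^2}{2a}-(u+b)_- .
\]
The last term is $o(\eps^2)$ in $L^1_\loc$, and both $u^b/\eps$ and $v^b/\eps$ tend
to $w$ in $L^1_\loc$. Apply Lemma~\ref{lem:liminf} and \eqref{eq:conv}, and then
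let $b\to0$. As $1+1/a=\lambda$, we obtain
\[
 \liminf\ \eps^{-2}\int(1-\theta)\bigl(1-e^{-u}-v-\chi(v)\bigr)d\mu
 \ge\frac12\int(1-\theta)\bigl(|\partial w|^2-\lambda w^2\bigr)d\mu .
\]
Combining this with \eqref{eq:start} and Proposition~\ref{prop:end} gives
\[
 \liminf\frac{\cD(\psi)}{\eps^2}-q\ge
 \frac12\int(1-\theta)\bigl(|\partial w|^2-\lambda w^2\bigr)d\mu
 -CL\,\nu\{f\ge N\}-\bigl(e^{-(L-2)a}+C\varrho_N\bigr)q .
\]
Let $N\to\infty$ and then $L\to\infty$. This proves the inequality, and shows that
$\partial w\in L^2(\mu)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All metrics in this proof are normalized by $E=0$.

\textit{Step 1: The lower limit in \eqref{eq:sharp} is at least $1$.} Suppose not.
By approximation, there are $c<1$ and $\psi_j\in\cH$ with $0<Q_G(\psi_j)\to0$ and
$\cD(\psi_j)\le c\,Q_G(\psi_j)$. After acting by $G$, we may assume that
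\[
 \eps_j^2:=Q(\phi,\psi_j)\le2Q_G(\psi_j).
\]
Let $w$ be given by Proposition~\ref{prop:expansion}, and write $w=w_1+w^\perp$
with $w_1\in\cV$ and $w^\perp\perp\mathbb R\oplus\cV$. Put
\[
 \tilde\psi_j=g_{-\eps_jw_1}^*\psi_j,\qquad
 \tilde\eps_j^{\,2}=Q(\phi,\tilde\psi_j).
\]
By \eqref{eq:orbit}, $(\tilde\psi_j-\phi)/\eps_j\to w^\perp$ in $L^2_\loc$. We have
$\tilde\eps_j^{\,2}\ge Q_G(\psi_j)\ge\eps_j^2/2$, and $\tilde\eps_j\to0$ by
Lemmas~\ref{lem:triangle} and~\ref{lem:orbit}.

Apply Proposition~\ref{prop:expansion} again, now to
$(\tilde\psi_j,\tilde\eps_j)$ with $q=1$. Since $\eps_j/\tilde\eps_j$ is bounded,
the new limit $\tilde w$ is a multiple of $w^\perp$. By (F5) and the definition of
$\lambda$, we have $\int|\partial\tilde w|^2d\mu\ge\lambda\int\tilde w^2d\mu$. Hence
$\liminf\cD(\psi_j)/\tilde\eps_j^{\,2}\ge1$. This contradicts
$\cD(\psi_j)\le c\,\tilde\eps_j^{\,2}$.

\textit{Step 2: The global inequality.} By Step~1 and \eqref{eq:Qd}, there is
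$0<\rho<a$ such that
\begin{equation}\label{eq:near}
 \cD(\psi)\ge\tfrac12Q_G(\psi)\ge\frac{d_G(\psi)^2}{4a}
 \qquad\text{for }\psi\in\bH\text{ with }d_G(\psi)\le\rho .
\end{equation}
Let $\psi\in\cH$ have $d_G(\psi)>\rho$. After acting by $G$, assume that
$d:=d_1(\phi,\psi)\le d_G(\psi)+\rho/2$. Let $\Phi$ be the geodesic from $\phi$ to
$\psi$, and put $t=\rho/d$. Lemmas~\ref{lem:triangle} and~\ref{lem:velocity} give
$E(\Phi_t)=0$ and
\[
 \rho\ge d_G(\Phi_t)\ge d_G(\psi)-(1-t)d\ge\rho/2 .
\]
By the convexity in (F4) and by \eqref{eq:near},
\[
 \cD(\psi)\ge\frac{\cD(\Phi_t)}t\ge\frac\rho{16a}\,d\ge\frac\rho{16a}\,Q_G(\psi).
\]
This proves \eqref{eq:main} on $\cH$, and hence on $\bH$. The inequalities
\eqref{eq:cons} follow from \eqref{eq:main}, \eqref{eq:Qd}, \eqref{eq:TV} and the
bound $\|\mu_\psi-\mu\|_{L^1}\le2$.

\textit{Step 3: The lower limit in \eqref{eq:sharp} is at most $1$.} Let
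$\kappa\in C_c^\infty(X)$ be $\T$-invariant, with mean $\bar\kappa$. Suppose that
its component $\kappa^\perp$ orthogonal to $\mathbb R\oplus\cV$ is nonzero. For
small $\eps$, put $\psi_\eps=\phi+\eps\kappa-E(\phi+\eps\kappa)$. The derivative of
$\MA(\phi+\eps\kappa)$ at $\eps=0$ is $(\Delta_f\kappa)\mu$, so
\[
 \cD(\psi_\eps)=\frac{\eps^2}2\int\bigl(|\partial\kappa|^2
 -(\kappa-\bar\kappa)^2\bigr)d\mu+O(\eps^3).
\]
Since $\psi_\eps-\phi$ is uniformly $O(\eps)$, so is the velocity of the geodesic.
Hence $Q(\phi,\psi_\eps)=O(\eps^2)$. As $K$ fixes $\phi$, we can choose
$w_\eps\in\cV$ with
\[
 Q(\phi,g_{w_\eps}^*\psi_\eps)\le Q_G(\psi_\eps)+\eps^3 .
\]
The triangle inequality and Lemma~\ref{lem:orbit} show that $w_\eps=O(\eps)$. Along
a subsequence, $(g_{w_\eps}^*\psi_\eps-\phi)/\eps$ converges locally to an element
of $\kappa-\bar\kappa+\cV$. The first inequality of
Proposition~\ref{prop:expansion} then gives
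\[
 \liminf\frac{Q_G(\psi_\eps)}{\eps^2}\ge
 \frac{\lambda-1}2\int(\kappa^\perp)^2d\mu .
\]
So the lower limit in \eqref{eq:sharp} is at most
\[
 \frac{\int(|\partial\kappa|^2-(\kappa-\bar\kappa)^2)\,d\mu}
 {(\lambda-1)\int(\kappa^\perp)^2\,d\mu}.
\]
This quotient tends to $1$ when $\kappa$ tends in $W^{1,2}(\mu)$ to an invariant
eigenfunction with eigenvalue $\lambda$.
\end{proof}

\subsection{Optimality far from the orbit}
Recall that $(I-J)(\psi)=E(\psi)-\int(\psi-\phi)\MA(\psi)$.

\begin{proposition}\label{prop:example}
On the Gaussian shrinker $\mathbb C$, there are sequences in $\cH\cap\{E=0\}$ along
which
\begin{enumerate}[(i)]
\item $d_G\to\infty$ and $\cD=O(d_G)$;
\item $\cD\to0$ and $\inf_{g\in G}(I-J)(g^*\psi)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the frame $z\partial_z$, invariant metrics are convex functions of
$s=\log|z|^2$, and $\phi=e^s-s$ up to a constant. Denote Legendre transforms by
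$\psi^\vee(p)$, for $p>-1$, and put $dm=e^{-p-1}dp$. Then $\MA(\psi)$ corresponds
to $m$ under $s=(\psi^\vee)'(p)$, and $E(\psi)=\int(\phi^\vee-\psi^\vee)\,dm$. The
geodesic from $\phi$ has velocity $\phi^\vee-\psi^\vee$. The group $G$ adds linear
functions to $\psi^\vee$. With $\sigma=(\psi^\vee-\phi^\vee)'$, substitution gives
\[
 (I-J)(\psi)=\int(p+1)(e^\sigma-1-\sigma)\,dm .
\]
Let $k$ be smooth and convex, with $k=0$ on $(-\infty,0]$ and $k'=1$ on
$[1,\infty)$. For $M,R\ge1$, define $\psi\in\cH$ by
$\psi^\vee=\phi^\vee+Mk(p-R)$. Since $\psi\le\phi$,
\[
 \cD(\psi)\le-E(\psi)\le Me^{-R}.
\]
Now subtract the constant $E(\psi)$, which changes neither $\cD$ nor $I-J$.

For (i), fix $R$ and let $M\to\infty$. As $k$ is not affine, $d_G(\psi)\ge cM$. For
(ii), take $M=e^{R/2}$ and let $R\to\infty$. For $g^*\psi$ we have
$\sigma=Mk'(p-R)-b$ with $b\in\mathbb R$. If $b\ge M/2$, the interval $-1<p<1$
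contributes at least $cM$ to $I-J$. If $b\le M/2$, the interval $p>R+1$ contributes
at least $ce^{M/2-R}$. Both bounds tend to infinity.
\end{proof}

\section{Quantitative uniqueness and uniform K-stability}\label{sec:appl}

\subsection{Approximate shrinkers}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Choose $\eps_0$ so small that $Y=e^{F_\psi}-1$ satisfies $|Y|\le\delta/2$. For
$g\in G$, let $v$ be the initial velocity of the geodesic from $\psi$ to $g^*\phi$.
The Ding functional is convex on this geodesic and vanishes at its end. By
Lemma~\ref{lem:velocity}, its initial slope is $\int vY\MA(\psi)$. Young's
inequality for $\chi$ reads
\[
 |xY|\le\frac\delta2\chi(x)+\frac a\delta Y^2\qquad(|Y|\le\delta/2).
\]
Therefore
\[
 \cD(\psi)\le\frac\delta2Q(\psi,g^*\phi)+\frac a\delta\int Y^2\MA(\psi).
\]
Taking the infimum over $g$ and using \eqref{eq:main}, we get
\[
 \cD(\psi)\le\frac{2a}\delta\int Y^2\MA(\psi).
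\]
The estimate now follows from \eqref{eq:cons} and \eqref{eq:TV}.

If $F_\psi=0$, then $\cD(\psi)=0$ and there are $w_j\in\cV$ with
$d_1(\phi,g_{w_j}^*\psi)\to0$. By Lemma~\ref{lem:orbit} the $w_j$ are bounded, so
we may assume that $w_j\to w$. Lemma~\ref{lem:upper} then gives $g_w^*\psi=\phi$.
\end{proof}

\subsection{Test configurations}
From now on $\T$ is maximal. Then $K=\T$ and $G=\T^{\mathbb C}$.

\begin{lemma}\label{lem:section}
There is a constant $C_0$, depending only on the shrinker and on $\T$, with the
following property. Let $0\ne s\in H^0(X,-mK_X)^\T$, scaled so that the psh metric
$\sigma=\frac1m\log|s|^2$ satisfies $\sup(\sigma-\phi)=0$. If $\psi\in\cH$,
$M\in\mathbb R$ and $\psi\ge\sigma+M$, then
\[
 M-E(\psi)\le C_0\bigl(1+\cD(\psi)\bigr).
\]
\end{lemma}

\begin{proof}
The metric $\sigma$ is $G$-invariant, so the derivative of $\sigma-\phi$ along the
flow is $-f$. Hence $\sigma-\phi$ tends to $-\infty$ at infinity and attains its
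maximum on the compact set $\{f=0\}$. By Lemma~\ref{lem:upper}, there is $\eps_1>0$
such that $\psi'\le\phi+1$ on $\{f=0\}$ whenever $\psi'\in\bH$, $E(\psi')=0$ and
$d_1(\phi,\psi')+\cD(\psi')\le\eps_1$.

We may assume that $E(\psi)=0$. The hypothesis is invariant under $G$, so by
\eqref{eq:cons} we may also assume that $d_1(\phi,\psi)\le C(1+\cD(\psi))$. Let
$\Phi$ be the geodesic from $\phi$ to $\psi$. Since $\max\{\Phi_t,\sigma+tM\}$ is a
competitor in (F4), we have $\Phi_t\ge\sigma+tM$. Take
\[
 t=\frac{\eps_1}{\eps_1+d_1(\phi,\psi)+\cD(\psi)} .
\]
Then $d_1(\phi,\Phi_t)+\cD(\Phi_t)\le\eps_1$. Evaluating at a maximum point of
$\sigma-\phi$ gives $tM\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Embed $\cX$ equivariantly in $\mathbb P^{N_1}\times\mathbb C^{N_2}\times\mathbb C$
as in \cite[\S7.1]{EZ}. Let $\psi_{\rm amb}$ be the metric on $-K_{\cX/\mathbb C}$
given by a Fubini--Study metric plus a smoothed cone potential on
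$\mathbb C^{N_2}$. Let $\psi_t\in\cH$ be its pull-back under the map
$X\to\cX_{e^{-t}}$ generated by $\eta$. In our normalization, the slope formulas of
\cite[\S7.2]{EZ}, which extend those of \cite{CE}, state that
\begin{equation}\label{eq:slopes}
 \lim_{t\to\infty}\frac{\cD(\psi_t)}t=-\lim_{t\to\infty}\frac{E(\psi_t)}t
 =\frac{2\Fut(\eta)}\W .
\end{equation}

Let $k$ be an $\eta$-weight of $H^0(\cX_0,-mK_{\cX_0})^\T$. Taking a power of a
weight vector does not change $k/m$. By Serre vanishing, we may therefore assume
that it extends to a $\T$-invariant algebraic section $\bar s$ on $\cX$ of weight
$k$. The restriction $s$ of $\bar s$ to $\cX_1=X$ is nonzero.

The Fubini--Study norm of $\bar s$ grows at most polynomially in the affine
coordinates. So $\frac1m\log|\bar s|^2\le\psi_{\rm amb}+O(1)$ over the closed unit
disc. Pulling back to $X$ gives
\[
 \psi_t\ge\frac1m\log|s|^2-\frac{2k}m\,t-O(1)\qquad(t\ge0).
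\]
Apply Lemma~\ref{lem:section}, divide by $2t$, and let $t\to\infty$. By
\eqref{eq:slopes},
\[
 \frac{\Fut(\eta)}\W-\frac km\le C_0\,\frac{\Fut(\eta)}\W .
\]
The constant $C_0$ does not depend on $\cX$, $m$ or $k$. Taking the supremum over
$m$ and $k$ proves the theorem with $c=\W/C_0$.
\end{proof}

\begin{remark}
The point $(0,\Fut(\eta)/\W)$ is the weighted barycentre of the moment polyhedron of
$\cX_0$ for $\T\times S^1_\eta$, so it lies in the relative interior. Hence
$\|\cX\|_\T\ge0$. Equality holds only if the polyhedron is the graph of an affine
function, that is, if $\eta$ acts on $\cX_0$ as an element of $\Lie\T$.
\end{remark}

\end{document}
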